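# SPIN AND CHIRAL STIFFNESS OF THE 2D ±J XY SPIN GLASS WITH COLUMNAR DISORDER: EXACT RESULTS

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the two-dimensional $\pm J$ XY model in Villain's form, with the frustrated plaquettes placed on random columns. From a conjectured ground state, Ney-Nifle and Hilhorst found that such a model has equal spin and chiral stiffness exponents. For general disorder they argued that $\theta_s\ge\theta_c$. We prove their ground state conjecture for every arrangement of the columns. We then show that the two exponents are independent: the pairs realized by stationary ergodic $\pm J$ disorder are exactly those with $\theta_s\le0$ and $\theta_c\le1$. This includes the decoupled case $\theta_s<0<\theta_c$.

We also prove that the correlation lengths of the original model are not the predicted powers of the temperature $T$. They are at least of order $e^{\gamma/T}$. Up to that distance the chiral correlation keeps its ground state value, while the spin correlation decays by the spin wave law.

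## 1. Introduction

A frustrated XY magnet can break its symmetry in two ways. Rotating all spins produces a circle of ground states. Reflecting them produces a second circle, in which the spins turn the other way around each frustrated plaquette. Villain [1] identified these senses of rotation, the chiralities, with the charges $q_r$ of a Coulomb gas. Whether charges and spins order on the same scale is an old question.

The two correlation lengths are defined by the large distance behavior

$$\overline{\langle q_rq_{r+R}\rangle^2}\sim e^{-|R|/\xi_c},\qquad \overline{\langle \mathbf S_i\cdot\mathbf S_{i+R}\rangle^2}\sim e^{-|R|/\xi_s},\tag{1.1}$$

where the brackets denote the thermal average and the bar the disorder average. They are usually inferred from the ground state energies of an $N\times N$ system with periodic (P), antiperiodic (AP) and reflecting (R) boundary conditions:

$$\Delta E^{AP}=E^{AP}-E^P\sim N^{\theta_s},\qquad \Delta E^R=E^R-E^P\sim N^{\theta_c}.\tag{1.2}$$

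For a negative stiffness exponent $\theta$ one then expects $\xi\sim T^{-\nu}$ with $\nu=-1/\theta$.

For independent bonds, Kawamura and Tanemura [2] found numerically that $\theta_s<\theta_c<0$ in two dimensions and $\theta_s<0<\theta_c$ in three. Monte Carlo work [3] supported the two-dimensional result. Analytic studies of the ladder [4] and of the tube [5] gave a single exponent instead. Uda, Yoshino and Kawamura [6] pointed out that the ladder solution rests on two approximations, and that the ladder has a second length due to spin waves. Later ground state computations in two dimensions disagree with each other. Kosterlitz and Akino [7] find equal exponents, while Weigel and Gingras [8] find $\theta_s=-0.308(30)$ and $\theta_c=-0.114(16)$.

The closest earlier work is that of Ney-Nifle and Hilhorst [9]. They placed frustrated plaquettes at vertical spacing $\ell$ on randomly chosen columns and assumed that the ground state charges form a chessboard. They obtained $\theta_s=\theta_c$ and concluded that both correlation lengths diverge with the same power of $T$. For general disorder they gave a droplet argument for $\nu_s\ge\nu_c$, that is, $\theta_s\ge\theta_c$. We know of no rigorous determination of the two exponents for a disordered two-dimensional model.

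In Section 2 we prove that the chessboard is the ground state for every arrangement of an even number of columns, with a local lower bound on the energy of any other state. In Section 3 we determine $\Delta E^{AP}$ and $\Delta E^R$ up to constant factors, sample by sample. Section 4 treats random columns. It proves the stiffness result of Ref. [9] and embeds it in a family that realizes all pairs $\theta_c\le\theta_s\le0$.

In Section 5 we interleave two families of columns and obtain the reverse inequality. Our main result follows:

*The pairs of exponents realized by stationary ergodic $\pm J$ disorder on the square lattice are exactly*

$$(\theta_s,\theta_c)\in(-\infty,0]\times(-\infty,1].\tag{1.3}$$

In all our examples P is the best possible twist. Hence $\Delta E^R$ coincides with the chiral energies proposed in Ref. [2] and in Eq. (6.1) of Ref. [9], and (1.3) does not depend on a choice between them.

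In Section 6 we return to the model of Ref. [9] at positive temperature. We prove that, along the columns,

$$\xi_c,\ \xi_s\ \ge\ c\,e^{\gamma/T}\qquad(T\downarrow0)\tag{1.4}$$

with $c,\gamma>0$, for every density of columns. The power laws predicted there therefore do not hold.

Our disorder, like that of Ref. [9], has infinite-range correlations in one direction. We do not determine the exponents for independent bonds.

## 2. Ground state with periodic boundary conditions

### 2.1 The model

We take an $M\times N$ square lattice, periodic in $y$, with $M$ large, and set $J=k_B=1$ and $\beta=1/T$. For a bond $e$ running to the right or upward from $i$ to $j$, put

$$\eta_e=\varphi_j-\varphi_i-\pi_e-2\pi n_e,\qquad \mathcal H=\sum_e\eta_e^2 .\tag{2.1}$$

The $\pi_e\in\{0,\pi\}$ are quenched. The angles $\varphi_i$ and the integers $n_e$ are dynamical, with weight $e^{-\beta\mathcal H}$. The boundary conditions P, AP and R continue the angles from $x$ to $x+M$ by $\varphi\to\varphi$, $\varphi+\pi$ and $-\varphi$, respectively. Thus $\eta$ is periodic in $x$ for P and AP, and antiperiodic for R.

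The charge $q_r$ is $1/2\pi$ times the counterclockwise sum of $\eta$ around plaquette $r$. It is half-integer if $r$ is frustrated and integer otherwise. We call any periodic or antiperiodic real bond field with such charges *admissible*.

Let $\ell=2k$ be even and let $N$ be a multiple of $2\ell$. Group the rows into *strips* of $\ell$ rows, and call the vertical bonds between strips *junction bonds*. The only negative bonds are central vertical bonds of the strips. In every strip the central bond of column $x$ has

$$\pi_e=\pi s_x,\qquad s_x\in\{0,1\},\qquad s_{x+M}=s_x .\tag{2.2}$$

A column of frustrated plaquettes, of period $\ell$, stands wherever $s_x\ne s_{x+1}$. This is the model of Ref. [9] with an even number of columns.

The letters $c,C$ denote positive constants that may change from line to line. In Sections 2 and 3 they depend only on $\ell$, and later also on the parameters of the disorder. We write $A\asymp B$ for $cB\le A\le CB$.

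### 2.2 Reduction to a strip

Deleting the junction bonds cannot raise the ground state energy. Conversely, a ground state of one strip extends to the torus by repeated mirror reflection, at no cost on the junction bonds. This is the usual chessboard construction [10]. If $e^X$ is the ground state energy of a strip with free top and bottom, then

$$E^X=(N/\ell)\,e^X,\qquad X=P,\,AP,\,R.\tag{2.3}$$

Only the mirror symmetry of the bond pattern of a strip was used.

Number the plaquette rows of a strip $y=1,\dots,\ell-1$. For given charges, solve $-\Delta h=2\pi q$ with $h=0$ on rows $0$ and $\ell$. Let $j_e$ be the value of $h$ on the left of $e$ minus its value on the right. The field $j$ has charges $q$ and is orthogonal to every field without charges. It therefore minimizes the energy at fixed $q$, and the minimum is

$$\mathcal E(q)=4\pi^2\sum_{r}\sum_{r'}q_r\,G(r,r')\,q_{r'} .\tag{2.4}$$

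Here $r$ runs over one period and $r'$ over the continued strip, and

$$G(r,r')=\frac2\ell\sum_{m=1}^{\ell-1}\sin\frac{\pi my}{\ell}\,\sin\frac{\pi my'}{\ell}\;\frac{e^{-\kappa_m|x-x'|}}{2\sinh\kappa_m},\qquad\cosh\kappa_m=2-\cos\frac{\pi m}\ell .\tag{2.5}$$

The same construction applies to a piece of strip with free ends, with $h=0$ also on the two bordering plaquette columns.

An admissible periodic field comes from spins obeying P or AP exactly when its sum along the bottom row is $0$ or $\pi$ modulo $2\pi$. For $j$ this sum is

$$\Phi(q)=\sum_xh(x,1)=2\pi\sum_rq_r\,(1-y_r/\ell).\tag{2.6}$$

The cheapest way to correct it is to add a constant to all horizontal bonds. An admissible antiperiodic field always comes from spins obeying R, since the closing condition can be met by a global rotation. Writing $d(\cdot)$ for the distance to $2\pi\mathbb Z$, we obtain the strip version of the formulas of Refs. [4,9]:

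$$e^P=\min_q\Big[\mathcal E+\frac\ell M\,d(\Phi)^2\Big],\qquad e^{AP}=\min_q\Big[\mathcal E+\frac\ell M\,d(\Phi-\pi)^2\Big],\qquad e^R=\min_q\mathcal E .\tag{2.7}$$

The last minimum is over antiperiodic charges.

### 2.3 Folding the strip

Let $\eta$ be admissible on a strip, which may be a ring or have free ends. Integrating $\eta_e+\pi_e$ modulo $2\pi$ gives angles $\varphi_i$. Label the sites of the upper half by $i=(x,t)$, with $t=1,\dots,k$ counted from the center. A bar denotes the mirror image of a site or of an oriented bond. Define

$$w_i=\varphi_i-\varphi_{\bar\imath},\qquad v_i=d(w_i)\in[0,\pi],\qquad a_e=\eta_e-\eta_{\bar e},\qquad b_e=\eta_e+\eta_{\bar e}.$$

On a ring $w(x+M)\equiv\pm w(x)$, so $v$ is periodic in both cases.

Write $v_x$ and $w_x$ for the values at $(x,1)$, and $\eta_x$ for the field on the central bond. Modulo $2\pi$ we have $a_e\equiv\nabla_ew$ and $\eta_x\equiv w_x-\pi s_x$. Therefore

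$$|a_e|\ge|\nabla_ev|,\qquad|\eta_x|\ge|v_x-\pi s_x| .\tag{2.8}$$

This leads to the strictly convex function

$$F(v)=\tfrac12\sum_e(\nabla_ev)^2+\sum_x(v_x-\pi s_x)^2,$$

where $e$ runs over the bonds of the upper half. Its minimizer $v^0$ over all real functions satisfies

$$\sum_{j\sim i}(v^0_i-v^0_j)+2\delta_{t,1}\,(v_i^0-\pi s_x)=0 .\tag{2.9}$$

By the maximum principle, $0\le v^0\le\pi$. Using $\eta_e^2+\eta_{\bar e}^2=\frac12(a_e^2+b_e^2)$ and expanding $F$ about $v^0$, we find the identity

$$\sum_{\rm strip}\eta^2=F(v^0)+\sum_eX_e+\sum_xX_x ,\tag{2.10}$$

where

$$X_e=\tfrac12\Big[b_e^2+a_e^2-(\nabla_ev)^2+\big(\nabla_e(v-v^0)\big)^2\Big],$$

$$X_x=\eta_x^2-(v_x-\pi s_x)^2+(v_x-v_x^0)^2 .$$

By (2.8) all the $X$ are nonnegative. We call them the *excess*. On a junction bond we define the excess to be $\eta_e^2$.

The excess vanishes for the periodic configuration $\varphi_i=v_i^0/2$, $\varphi_{\bar\imath}=-v^0_i/2$, $n=0$. This is therefore a ground state, and $e^P=F(v^0)$. Its only nonzero charges lie in the central row and equal

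$$q^0_x=\tfrac12(s_x-s_{x+1}).\tag{2.11}$$

These alternate in sign along $x$. The mirror extension makes them alternate along $y$ as well, which gives the chessboard. We denote the extended state by $\mathbf S^0$, $\eta^0$, $q^0$.

### 2.4 Local rigidity

We now show that a field with little excess in a window is close to $\pm\eta^0$ there.

By (2.9), $v_i^0$ is a weighted mean. Each neighbor has weight at least $1/5$, and for $t=1$ the value $\pi s_x$ has weight at least $2/5$. The same holds for $\pi-v^0$, with $1-s$ in place of $s$. With $m_i=\min(v_i^0,\pi-v^0_i)$, it follows for each bond $e=(i,j)$ and each $x$ that

$$m_i\ge m_j/5,\qquad|\nabla_ev^0|\le\min(4\pi/5,\,4m_i),\qquad|\eta^0_x|\le\min(3\pi/5,\,3m_x/2).\tag{2.12}$$

Let $W$ consist of $L$ consecutive columns of a strip, and let $\epsilon^2$ be the total excess in $W$. We claim that there is a sign $\tau=\pm1$ such that

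$$|\eta_e-\tau\eta_e^0|\le C^L\epsilon\qquad\text{for all bonds of }W.\tag{2.13}$$

The definition of the excess shows that each of

$$|b_e|,\qquad |v_i-v_i^0|,\qquad |a_e|-|\nabla_ev|,\qquad |\eta_x|-|v_x-\pi s_x|$$

is at most $C\epsilon$ in $W$. In particular, on every bond of $W$,

$$|\eta_e|\le|\eta^0_e|+C\epsilon .\tag{2.14}$$

Put $m=\min_Wm_i$ and fix a small constant $c_1$. If $\epsilon\ge c_1m$, then (2.12) gives $|\eta^0_e|\le4\cdot5^{L+k}m$ throughout $W$. So (2.13) follows from (2.14), with either sign.

Suppose instead that $\epsilon<c_1m$. Then $m/2\le v_i\le\pi-m/2$, and we may write $w_i\equiv\tau_iv_i$ with $\tau_i=\pm1$. A bond with $\tau_i\ne\tau_j$ would have

$$|a_e|\ge\min(v_i+v_j,\,2\pi-v_i-v_j)\ge|\nabla_ev|+m .$$

This contradicts $|a_e|-|\nabla_ev|\le C\epsilon$, so $\tau_i=\tau$ is constant in $W$.

It follows that $a_e\equiv\tau\nabla_ev$ and $\eta_x\equiv\tau(v_x-\pi s_x)$ modulo $2\pi$. By (2.12) the right sides have modulus at most $9\pi/10$. Any other representative would be larger in modulus by at least $\pi/5$, which is excluded. Both congruences are thus equalities. Since $b_e$ and $v-v^0$ are $O(\epsilon)$, Eq. (2.13) follows.

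We need two consequences.

**(i) Defects.** Let $\delta_r=\big||q_r|-|q_r^0|\big|$. This is an integer, and we call $r$ a *defect* if it is nonzero. For a plaquette inside a strip, (2.13) with $L=2$ gives $\delta_r\le C\epsilon$.

For a plaquette between two strips, let $\epsilon^2$ be the excess in the two adjacent windows and on its two junction bonds. Equations (2.12) and (2.14) give $2\pi|q_r|\le4\pi/5+C\epsilon$. Since $q_r$ is an integer, again $\delta_r\le C\epsilon$.

**(ii) Kinks.** A *kink* is a pair of consecutive frustrated plaquettes of one column whose charges have the same sign. Take a window extending $k+2$ sites on either side of that column. Let $\epsilon^2$ be the excess in this window, in both strips and on the junction. We show that a kink forces $\epsilon\ge c$.

If $\epsilon$ is small, there is no defect, and (2.13) holds in the two strips with opposite signs $\tau$. The field $\eta^0$ is the same on the two rows facing the junction. The vanishing of the junction charges then implies $|\eta^0_e|\le C\epsilon$ along these rows.

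This is impossible for small $\epsilon$. Let the frustrated plaquette lie between $x$ and $x+1$. The difference $u(x',t)=v^0(x'+1,t)-v^0(x',t)$ obeys (2.9) with $s_{x'+1}-s_{x'}$ in place of $s_{x'}$. Suppose that $|u(x',k)|\le\mu$ for $|x'-x|\le k$. Solving the equation downward, row by row, gives

$$|u(x',k-p)|\le7^p\mu\qquad\text{for }|x'-x|\le k-p .$$

The equation at $(x,1)$ then gives $2\pi\le8^k\mu$.

### 2.5 Summary

The chessboard (2.11) is a ground state for every sequence $s$. Each term of the excess belongs to boundedly many of the windows used above. Hence every admissible field obeys

$$\sum_e\eta_e^2\ \ge\ \sum_e(\eta^0_e)^2+c\sum_r\delta_r^2+c\,(\text{number of kinks}).\tag{2.15}$$

This holds on the torus and on a single strip. It also holds on a stack of strips with free edges, provided the frustrated columns stay more than $k+2$ sites from the ends.

## 3. Antiperiodic and reflecting boundary conditions

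Let $s$ be nonconstant. By (2.15), a strip configuration with a defect has $\mathcal E\ge e^P+c$. It remains to study the *regular* configurations. These have charges $\sigma_a/2$, with $\sigma_a=\pm1$, at the frustrated positions $x_a$, and no other charges. For them (2.4) reads

$$\mathcal E=\sum_{a}\sum_{a'}\sigma_a\sigma_{a'}\sum_mA_m\,e^{-\kappa_m|x_a-x_{a'}|},\qquad A_m\ge0,\quad A_1>0.\tag{3.1}$$

We write $\kappa=\kappa_1$.

We use the classical representation of a convex function as a mixture of triangles,

$$e^{-\kappa|x|}=\int_0^\infty\kappa^2e^{-\kappa\rho}\,(\rho-|x|)_+\,d\rho .$$

It turns (3.1) into

$$\mathcal E=\int_0^\infty d\rho\,\mu(\rho)\int_0^Mdz\;\Sigma(z,\rho)^2,\qquad\Sigma(z,\rho)=\sum_{z<x_a<z+\rho}\sigma_a,\tag{3.2}$$

with $\mu(\rho)=\sum_mA_m\kappa_m^2e^{-\kappa_m\rho}\asymp e^{-\kappa\rho}$. This is valid for both periodic and antiperiodic $\sigma$.

Let $p\in\{0,1\}$ be the parity of the number of charges in the interval $(z,z+\rho)$. Then $\Sigma^2\ge p$, with equality in every interval when $\sigma$ alternates. So $U=\mathcal E-e^P$ is given by (3.2) with the nonnegative integrand $\Sigma^2-p$.

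Call the gap between $x_a$ and $x_{a+1}$ a *wall* if $\sigma_a=\sigma_{a+1}$, and denote its length by $g$. The intervals with $x_a-1<z<x_a$ and $x_{a+1}<z+\rho<x_{a+1}+1$ contain only these two charges, so they have $\Sigma^2-p=4$. Therefore

$$U\ge c\sum_{\rm walls}e^{-\kappa g}.\tag{3.3}$$

Conversely, an interval containing $n$ walls has $|\Sigma|\le n+1$, and $\Sigma^2=p$ if $n=0$. If there are at most two walls per period, then $n\le2(1+\rho/M)$, so that $\Sigma^2-p\le8n(1+\rho/M)$. Since $g\le M$, in that case

$$U\le C\sum_{\rm walls}\int_g^\infty(\rho-g)(1+\rho/M)\,e^{-\kappa\rho}d\rho\le C\sum_{\rm walls}e^{-\kappa g}.\tag{3.4}$$

The gaps are the runs of $s$. They are alternately of type $0$ and type $1$. Let $g_0$ and $g_1$ be the lengths of the longest run of each type.

**(i) Reflecting boundary conditions.** The number of charges per period is even, so an antiperiodic $\sigma$ has an odd number of walls. A single wall may be placed in any gap. Equations (2.3), (2.7), (3.3) and (3.4) give

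$$\Delta E^R\asymp N\,e^{-\kappa\max(g_0,g_1)}.\tag{3.5}$$

**(ii) Antiperiodic boundary conditions.** By (2.6), $\Phi=\frac\pi2\sum_a\sigma_a$. This vanishes for the alternating state and changes by $\pm\pi$ at each charge reversal.

If an even number of charges is reversed, the least cost is that of the spin wave, $\ell\pi^2/M$. If an odd number is reversed, the spin wave term vanishes. A reversed block between two walls contains an odd number of charges exactly when the walls are of different types. One wall of each type is therefore necessary and sufficient, and

$$\Delta E^{AP}\asymp N\min\big\{M^{-1},\ e^{-\kappa g_0}+e^{-\kappa g_1}\big\}.\tag{3.6}$$

Configurations with defects do not affect either estimate, since they cost at least $c$ per strip.

## 4. An example

From now on $M=N$, and $N$ runs through the multiples of a fixed integer. We say that $\Delta E$ *has exponent* $\theta$ if two conditions hold. First, $N^{-\theta}|\Delta E|$ has bounded mean. Second, the probability that it lies outside $[1/K,K]$ tends to zero as $N\to\infty$ and then $K\to\infty$. Together these imply $\overline{|\Delta E|}\asymp N^\theta$.

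For *any* $\pm J$ disorder,

$$|\Delta E^{AP}|\le\pi^2,\qquad|\Delta E^R|\le\pi^2N.\tag{4.1}$$

The second bound holds because changing the boundary condition on one bond costs at most $\pi^2$. The first follows from Eq. (2.38b) of Ref. [9]. There P and AP differ only in a term $4\pi^2(n+u)^2$, where $u$ depends on the charges and the boundary condition, and $n$ is a free integer. The minimum over $n$ lies in $[0,\pi^2]$. Hence $\theta_s\le0$ and $\theta_c\le1$, which is one half of (1.3).

Now let $s_1,\dots,s_N$ be a stationary Markov chain that stays in state $i$ with probability $e^{-\lambda_i}$, where $0<\lambda_i<\infty$. We close it periodically. A uniform vertical shift makes the infinite-volume disorder stationary and ergodic. The longest runs satisfy

$$\Pr(g_i>n)\le Ne^{-\lambda_in}+Ce^{-\lambda_in/2},\qquad\Pr(g_i\le n)\le\exp(-cNe^{-\lambda_in})+e^{-cN}.\tag{4.2}$$

The first estimate is a union bound, whose last term covers the run through the seam. The second holds because complete runs are independent and geometric, and at least $cN$ runs of each type occur, except with probability $e^{-cN}$.

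By (4.2), $g_i-\lambda_i^{-1}\log N$ is bounded in probability, and the mean of $e^{-\kappa g_i}$ is at most $CN^{-\kappa/\lambda_i}$. Samples with constant $s$ are exponentially rare, and negligible by (4.1). Put $y_i=1-\kappa/\lambda_i$. Equations (3.5) and (3.6) then yield

$$\theta_c=\min(y_0,y_1),\qquad\theta_s=\min\{0,\max(y_0,y_1)\}.\tag{4.3}$$

The $y_i$ range independently over $(-\infty,1)$. Thus *every pair with $\theta_c\le\theta_s\le0$ is realized*.

The model of Ref. [9] has independent columns of density $1/\ell_x$, that is, $\lambda_0=\lambda_1=-\log(1-1/\ell_x)$. Since $\sinh(\kappa/2)=\sin(\pi/2\ell)$, the two exponents are equal and negative exactly when

$$4\ell_x(\ell_x-1)\sin^2(\pi/2\ell)>1 .$$

This is the condition stated there without proof. In the dilute limit their common value tends to $1-\pi\ell_x/\ell$, as found there. For $\ell=\ell_x=2$ we have $\kappa/\lambda_i=1.8999\ldots$, the ladder exponent of Ref. [4].

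## 5. General exponents

### 5.1 Two families of columns

To obtain $\theta_s<\theta_c$ we use two families of columns that do not interact.

Take $\ell=4$, so that a strip has three plaquette rows. The vertical bonds in the middle row have $\pi_e=\pi s_x$, as before. Those in the two outer rows have $\pi_e=\pi t_x$, with $t_x\in\{0,1\}$. The pattern is mirror symmetric, so (2.3)–(2.7) remain valid.

A jump of $s$ frustrates the middle plaquette, and we call it an A column. A jump of $t$ frustrates the two outer plaquettes, and we call it a B column.

Divide the strip into *cells* of $D$ columns of sites, where $D$ is a large even number and $2D$ divides $N$. We allow $s$ to jump only at the centers of even cells, and $t$ only at the centers of odd cells. A charge configuration is now called *regular* if, read from bottom to top, its charges are

$$(0,\ \sigma/2,\ 0)\ \text{ on A columns},\qquad(\sigma/2,\ 0,\ -\sigma/2)\ \text{ on B columns},\tag{5.1}$$

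with a sign $\sigma$ for each column, and zero elsewhere.

### 5.2 Irregular configurations

We show that for sufficiently large $D$ there is a $c>0$ with the following property. For every irregular $q$, periodic or antiperiodic, there is a regular $q'$ of the same kind with

$$\mathcal E(q)\ge\mathcal E(q')+c .\tag{5.2}$$

First consider a single cell with free edges. At least one of $s$ and $t$ is constant in it, and can be removed by rotating whole rows by $\pi$. An A cell or an empty cell then becomes the model of Section 2 with $\ell=4$. A B cell becomes a stack of two strips of that model with $\ell=2$.

In each case (2.15) shows that the ground states of the cell have precisely the regular charges. Any other charges cost at least $c_2$ more, with $c_2>0$ independent of $D$.

We also need a bound at the ends of a free piece made of one or more cells. Its Dirichlet Green function lies between $0$ and that of the infinite strip, Eq. (2.5). Regular charges are at least $D/2$ from the ends. Their minimal field is therefore $O(e^{-\kappa_1D/2})$ on the vertical end bonds.

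Now let $\eta$ be the minimal field of $q$. Call a cell *bad* if $q$ is irregular inside it or on one of its two bordering plaquette columns. Let $n\ge1$ be the number of bad cells, and let $q'$ be any regular configuration that agrees with $q$ on the other cells.

Delete the horizontal bonds on both sides of every bad cell. This leaves free pieces $\Lambda$, which are bad cells or maximal runs of good cells. Write $\mathcal E_\Lambda$ for the minimal energy of a piece with given charges. We claim that

$$\mathcal E(q)\ge\sum_\Lambda\mathcal E_\Lambda(q')+c_3n,\tag{5.3}$$

with $c_3>0$ independent of $D$.

Indeed, $\eta$ has energy at least $\mathcal E_\Lambda(q')$ in every piece. A cell that is irregular inside contributes a further $c_2$. A nonzero charge on a bordering column forces $|\eta_e|\ge\pi/2$ on one of its four bonds, and there are two cases:

- If that bond was deleted, it contributes at least $\pi^2/4$.
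- Otherwise it is an end bond of a bad cell, whose ground state field there is below $\pi/4$ for large $D$. By (2.14), or directly in the case of a junction bond, the cell has excess at least a constant independent of $D$.

Each such contribution is counted for at most three bad cells. This proves (5.3).

For the opposite bound, use the minimal field of $q'$ in each piece. On each cut choose the four horizontal bonds so that the three plaquettes between them carry no charge. This can be done with values $O(e^{-\kappa_1D/2})$. There are at most $2n$ cuts, so

$$\mathcal E(q')\le\sum_\Lambda\mathcal E_\Lambda(q')+Cn\,e^{-\kappa_1D},\tag{5.4}$$

with $C$ independent of $D$. For large $D$, (5.3) and (5.4) give (5.2). We fix such a $D$.

### 5.3 Comparison of the boundary conditions

The A charges in (5.1) couple only to the modes $m=1,3$ of (2.5). The B charges couple only to $m=2$. On regular configurations we therefore have exactly

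$$\mathcal E=\mathcal E_A(\sigma^A)+\mathcal E_B(\sigma^B),\qquad\Phi=\frac\pi2\Big(\sum\sigma^A+\sum\sigma^B\Big).\tag{5.5}$$

Each of the two energies has the form (3.1). Their slowest decay rates are given by $\cosh\kappa_A=2-1/\sqrt2$ and $\cosh\kappa_B=2$. The estimates (3.3) and (3.4) apply to each family separately.

Under P both families alternate, and $\Phi=0$. Under R both sign sequences are antiperiodic, so *each* family needs a wall. Under AP the spin wave is removed by an odd reversal in *either* family. Together with (5.2), this gives, for nonconstant $s$ and $t$,

$$\Delta E^R\asymp N\sum_{Z=A,B}e^{-\kappa_Z\max(g_0^Z,\,g_1^Z)},\tag{5.6}$$

$$\Delta E^{AP}\asymp N\min\Big\{N^{-1},\ \min_{Z=A,B}\big(e^{-\kappa_Zg_0^Z}+e^{-\kappa_Zg_1^Z}\big)\Big\}.\tag{5.7}$$

Let each allowed position of family $Z$ be occupied independently with probability $1-e^{-\lambda_Z}$. Close the two sequences periodically at their last allowed positions. A uniform shift modulo $(2D,4)$ makes the infinite-volume disorder stationary and ergodic.

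The estimates (4.2) now apply in units of $2D$. With $y_Z=1-2D\kappa_Z/\lambda_Z$ we obtain

$$\theta_c=\max(y_A,y_B),\qquad\theta_s=\min(0,y_A,y_B).\tag{5.8}$$

The value $y_A=1$ is attained by occupying every A position.

Given $\theta_s\le0$ and $\theta_s\le\theta_c\le1$, choose $y_B=\theta_s$ and $y_A=\theta_c$. Together with (4.1) and (4.3), this completes the proof of (1.3).

## 6. Correlations at low temperature

We return to the model of Section 4, with periodic boundary conditions. In this section the bar includes an average over the base point of the correlation, and $N\to\infty$ is taken first. Upper bounds refer to the upper limit and lower bounds to the lower limit.

### 6.1 The mean excess

As usual for the Villain model [1,9], write $\eta=j+\nabla\psi$ with $j$ free of divergence. The field $\psi$ is Gaussian, with weight $\exp[-\beta\sum(\nabla\psi)^2]$. Independently, $j$ takes countably many values, with weight $e^{-\beta Y}$, where

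$$Y=\sum_e j_e^2-E^P .$$

The field $j$ is admissible and $Y$ is its total excess. The value $j=\eta^0$ has $Y=0$, so $Z(\beta)=\sum_je^{-\beta Y}\ge1$.

For given charges, $j$ is the minimal field plus a constant field $(\omega_x,\omega_y)/N$. Each of $\omega_x,\omega_y$ runs through a coset of $2\pi\mathbb Z$, and the constant field adds $\omega_x^2+\omega_y^2$ to the energy. For $\beta\ge1$ the sum over it contributes a bounded factor to $Z(\beta/2)$.

The charges are determined by the $\delta_r$, the signs of the unfrustrated defects, the set of kinks, and the signs on the frustrated plaquettes of one strip. Applying (2.15) to the minimal field gives

$$Z(\beta/2)\le C\,2^N\,(1+Ce^{-c\beta})^{2N^2}.$$

Jensen's inequality then yields

$$\langle Y\rangle\le\frac2\beta\log\frac{Z(\beta/2)}{Z(\beta)}\le CN^2e^{-c_0\beta}+CN,\tag{6.1}$$

with $c_0>0$, uniformly in $s$. The mean excess per site is thus exponentially small. By (2.15), so is $\overline{\langle\delta_r^2\rangle}$.

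### 6.2 Distances up to $e^{\gamma/T}$

Put $L=e^{\gamma\beta}$ and $g=\alpha\beta$, with constants $\alpha,\gamma>0$ chosen below. Let $Q$ be a box of side about $6L$, centered at the base point and bounded above and below by junctions.

Call $Q$ *good* if no run of $s$ longer than $g$ meets it and the excess of $j$ in it is at most $e^{-c_0\beta/2}$. Let $\lambda=\min(\lambda_0,\lambda_1)$. A union bound, (6.1) and Markov's inequality show that $Q$ fails to be good with probability at most

$$CLe^{-\lambda\alpha\beta}+CL^2e^{-c_0\beta/2}.\tag{6.2}$$

For large $\beta$, a good box has no defects or kinks away from its border, by Section 2.4. Apply (2.13) to the windows reaching from one frustrated plaquette to the next. Their width is at most $g+2$. Choose $\alpha$ so small that $C^{g+2}\le e^{c_0\beta/8}$ for large $\beta$.

Consecutive windows share a frustrated plaquette, so they have the same sign $\tau$. Adjacent strips have the same sign because there are no kinks. Hence, with a single $\tau$,

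$$q_r=\tau q_r^0,\qquad|j_e-\tau\eta_e^0|\le e^{-c_0\beta/8}\tag{6.3}$$

within distance $2L$ of the base point.

Now take $\gamma=\min(1,\lambda\alpha/3,c_0/24)$. Then both (6.2) and $Le^{-c_0\beta/8}$ are $O(e^{-2\gamma\beta})$.

When the box is not good we use

$$|q_rq_{r'}-q^0_rq^0_{r'}|\le C(1+\delta_r^2+\delta_{r'}^2).$$

For small $T$ and all $|R|\le e^{\gamma/T}$ we obtain

$$\overline{\big|\langle q_rq_{r+R}\rangle-q^0_rq^0_{r+R}\big|}\le e^{-\gamma/T}.\tag{6.4}$$

For the spins, sum (2.1) along a shortest path from $i$ to $i+R$ and average over $\psi$. This gives

$$\langle\mathbf S_i\cdot\mathbf S_{i+R}\rangle=e^{-T\Omega(R)/4}\,\Big\langle\cos\sum_{\rm path}(j_e+\pi_e)\Big\rangle .$$

Here $\Omega(R)$ is the effective resistance of the lattice, which equals $\pi^{-1}\log|R|+O(1)$ in the limit $N\to\infty$. Replacing $j$ by $\tau\eta^0$ turns the cosine into $\mathbf S^0_i\cdot\mathbf S^0_{i+R}$, for either sign $\tau$. So (6.3) gives, in the same range of $R$,

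$$\overline{\big|e^{T\Omega(R)/4}\langle\mathbf S_i\cdot\mathbf S_{i+R}\rangle-\mathbf S^0_i\cdot\mathbf S^0_{i+R}\big|}\le e^{-\gamma/T}.\tag{6.5}$$

At distance $|R|=e^{u/T}$ with $0<u\le\gamma$, the chiral correlation therefore tends to its ground state value as $T\downarrow0$. The spin correlation is reduced by the factor $e^{-u/4\pi}$.

### 6.3 Asymptotic decay along the columns

The weight $\sum_ne^{-\beta(\varphi-\varphi'-2\pi n)^2}$ of a junction bond has positive Fourier coefficients. The Gibbs measure is therefore reflection positive [10] for the mirror reflection $\Theta$ in a junction.

Let $O_0$ be an observable of the strip just above the mirror, and let $O_n$ be its translate by $n$ strips. By translation invariance, $\langle O_n\cdot\Theta O_{n'}\rangle=f(n+n')$ for some function $f$. Reflection positivity and the Schwarz inequality give

$$f(2n)\ge0,\qquad f(2n+2)^2\le f(2n)\,f(2n+4),\tag{6.6}$$

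as long as the strips involved lie in one half of the torus.

We take for $O_0$ either $2q_r$ on a frustrated plaquette, or a spin in the bottom row of the strip. Then $f(2n)$ is, up to a constant factor, the corresponding correlation at vertical distance $(2n+1)\ell$ or $2n\ell+1$. In both cases its ground state value is $1$.

Let $n_0=\lfloor e^{\gamma/T}/4\ell\rfloor$. Since $\gamma\le1$, the spin wave factor at these distances exceeds $0.9$ for $n\le n_0$ and small $T$. By (6.4) and (6.5), a fraction of the base points that is bounded away from zero has $f(0)\le2$ and $f(2n_0)\ge1/2$. For these points the logarithmic convexity (6.6) implies, for all $n\ge n_0$,

$$f(2n)\ge f(0)\big[f(2n_0)/f(0)\big]^{n/n_0}\ge4^{-n/n_0}.$$

Along these distances both correlations in (1.1) are therefore at least $c\exp(-C|R|e^{-\gamma/T})$. This proves (1.4).

## 7. Further comments and conclusions

We have solved the ground state problem of the Villain $\pm J$ model with columnar disorder and drawn two conclusions.

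**(i) Stiffness exponents.** The equality $\theta_s=\theta_c$ of Ref. [9] is correct for the model studied there. It holds because that model has one family of columns, with the same statistics for even and odd gaps. Different statistics allow $\theta_s>\theta_c$, and a second family allows $\theta_s<\theta_c$. Both patterns proposed in Ref. [2], namely $\theta_s<\theta_c<0$ and $\theta_s<0<\theta_c$, occur in two dimensions.

Section 5 also shows where the droplet argument for $\theta_s\ge\theta_c$ can fail. That argument takes the wall imposed by a reflection to be among the cheapest excitations of its size. In our example a reflection must cut both families, whereas a twist by $\pi$ is absorbed by the weaker family alone. By (1.3), any relation between the exponents for independent bonds must use more than the symmetries of the model and the stationarity and ergodicity of the disorder.

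**(ii) Correlation lengths.** For the columnar model the rule $\nu=-1/\theta$ fails. The domain wall energy of a square sample is set by its weakest gap. In the infinite system that gap is infinitely long, and thermal excitations are too rare to exploit it on any scale that is a power of $1/T$.

The analogy with the layered Ising model of McCoy and Wu [11] suggests that the chiralities in fact have long-range order at low temperature for every density of columns. We have proved only the bounds (1.4), (6.4) and (6.5). That stronger statement, and the values of the exponents for independent bonds, remain open.
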